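\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Multicolor Ramsey numbers of short Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $L$ of integers, let $R^r_k(L)$ be the least $n$ such that every $k$-coloring of the complete $r$-uniform hypergraph on $n$ vertices has a monochromatic Berge cycle with length in $L$. We show that $R^3_k(\{2,3,4\})\sim k^{2/3}$. This settles asymptotically the Ramsey problem for triple systems of girth five, raised by DeStefano, Mahon, Simutis and Tait. We also show that $R^3_k(\{2,5\})\sim(4k^2/3)^{1/3}$ and $R^4_k(\{3\})\sim\sqrt{3k/2}$. For the $3$-uniform Berge triangle, Axenovich and Gy\'arf\'as placed the Ramsey number between $k/2-o(k)$ and $3k/4+o(k)$. We prove that it is asymptotic to $ck$ for a constant $0.732<c\le 3/4$.
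\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $K_n^{(r)}$ for the hypergraph formed by all $r$-element subsets of $[n]$. The \emph{degree} of a vertex, or the \emph{codegree} of a pair of vertices, is the number of hyperedges containing it. The maximum degree of a graph $G$ is $\Delta(G)$. When the vertex set is divided into parts, a set is \emph{transversal} if it has at most one vertex in each part. We write $a\sim b$ if $a/b\to1$.

The Ramsey number of a fixed graph in many colors can be bounded by applying a Tur\'an-type theorem to the largest color class. This bound is asymptotically sharp only if the complete graph can be partitioned into graphs that are, on average, almost extremal. A classical success is the theorem of Chung and Graham~\cite{CG} and Irving~\cite{Irving} that the $k$-color Ramsey number of $C_4$ is asymptotic to $k^2$. We study the corresponding problem for cycles in hypergraphs.

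\begin{definition}
A \emph{Berge cycle} of length $\ell\ge2$ consists of distinct vertices $v_1,\dots,v_\ell$, called its \emph{core}, and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where $v_{\ell+1}=v_1$. A hypergraph is \emph{$L$-free} if it has no Berge cycle with length in the set $L$.
\end{definition}

Thus the $\{2\}$-free hypergraphs are the linear ones, and the $\{2,3,4\}$-free hypergraphs are those of girth at least five.

\begin{definition}
Let $f_r(n,L)$ be the least number of colors in a coloring of the hyperedges of $K_n^{(r)}$ whose classes are all $L$-free. The Ramsey number $R^r_k(L)$ is the least $n$ with $f_r(n,L)>k$. The Tur\'an number $\ex_r(n,L)$ is the largest size of an $L$-free subhypergraph of $K_n^{(r)}$.
\end{definition}

The counting bound reads
\begin{equation}\label{eq:count}
f_r(n,L)\ge\binom nr\Big/\ex_r(n,L).
\end{equation}
We will combine it with the following known results.

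\begin{theorem}\label{th:turan}
As $n\to\infty$, the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item {\rm(Lazebnik and Verstra\"ete~\cite{LV})} $\ex_3(n,\{2,3,4\})\sim n^{3/2}/6$.
\item {\rm(Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM})} $\ex_3(n,\{2,4\})\sim n^{3/2}/6$ and $\ex_3(n,\{2,5\})\sim(n/3)^{3/2}$.
\item {\rm(Gy\H{o}ri~\cite{Gyori})} $\ex_3(n,\{3\})\sim n^2/8$ and $\ex_4(n,\{3\})\sim n^2/16$.
\end{enumerate}
\end{theorem}

DeStefano, Mahon, Simutis and Tait~\cite{DMST} found the order of magnitude of $R^r_k(\{\ell\})$ for $\ell\in\{4,5,6,7,10,11\}$ and small $r$. At the end of their paper they raised the case of triple systems of girth five. Our main result shows that \eqref{eq:count} is asymptotically sharp in this case.

\begin{theorem}\label{th:girth}
As $k\to\infty$, we have
\[
R^3_k(\{2,3,4\})\sim R^3_k(\{2,4\})\sim k^{2/3}.
\]
\end{theorem}

The coloring is geometric. We give almost every triangle of a finite affine plane its polar circle as a color.

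Next we turn to Berge triangles, whose multicolor Ramsey numbers were studied by Axenovich and Gy\'arf\'as~\cite{AG}. They noted the upper bound that follows from Gy\H{o}ri's theorem in every uniformity. We show that it is asymptotically sharp in uniformity four.

\begin{theorem}\label{th:four}
As $k\to\infty$, we have $R^4_k(\{3\})\sim\sqrt{3k/2}$.
\end{theorem}

In uniformity three, it was proved in~\cite{AG} that $k/2-o(k)\le R^3_k(\{3\})\le3k/4+o(k)$. We close most of this gap.

\begin{theorem}\label{th:three}
The limit $c=\lim_{k\to\infty}R^3_k(\{3\})/k$ exists, and
\[
0.732<\frac1\gamma\le c\le\frac34,\qquad\text{where}\quad \gamma=\frac54+\sum_{j\ge4}\frac1{2^j+2}.
\]
\end{theorem}

\begin{remark}
We have not determined $c$. In particular, we do not know whether $c=3/4$.
\end{remark}

Finally, the method of Theorem~\ref{th:four} also applies to pentagons in linear triple systems.

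\begin{theorem}\label{th:pentagon}
As $k\to\infty$, we have $R^3_k(\{2,5\})\sim(4k^2/3)^{1/3}$.
\end{theorem}

\begin{remark}
Our main color classes are versions of the extremal constructions in~\cite{LV,Gyori,EGM}. What is new is the way they are fitted together to cover a complete hypergraph.
\end{remark}

\noindent\textbf{Organization.}
Section~\ref{sc:girth} proves Theorem~\ref{th:girth}. Section~\ref{sc:triangle} introduces two tools and proves Theorems~\ref{th:four} and~\ref{th:three}. Section~\ref{sc:pentagon} proves Theorem~\ref{th:pentagon}.

We use three simple facts throughout. A cover by $k$ hypergraphs that are $L$-free gives a $k$-coloring with $L$-free classes. A vertex-disjoint union of $L$-free hypergraphs is $L$-free. Lastly, if $f_r(n,L)\sim an^\alpha$ with $a,\alpha>0$, then $R^r_k(L)\sim(k/a)^{1/\alpha}$.

\section{Ramsey number for girth five and proof of Theorem~\ref{th:girth}}\label{sc:girth}

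The following lemma will take care of the triples that the geometric coloring misses.

\begin{lemma}\label{lm:sparse}
Let $1\le C\le D$, and let $\cH$ be a $3$-uniform hypergraph with all degrees at most $D$ and all codegrees at most $C$. Then $\cH$ can be partitioned into $K=\lceil200(CD^2)^{1/3}\rceil$ hypergraphs of girth at least five.
\end{lemma}

\begin{proof}
A hyperedge $e_1$ lies in at most $6C(2D)^{\ell-2}$ Berge cycles of length $\ell$. Indeed, there are six choices for $(v_1,v_2)$, at most $2D$ choices for each of $(e_2,v_3),\dots,(e_{\ell-1},v_\ell)$, and at most $C$ choices for $e_\ell$.

Color the hyperedges independently and uniformly with $K$ colors. For each Berge cycle of length $\ell\le4$, consider the event that it is monochromatic. This event has probability $K^{1-\ell}$ and is mutually independent of the events for cycles that share no hyperedge with it. The probabilities of the remaining events, including the event itself, sum to at most
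\[
4\left(\frac{6C}{K}+\frac{12CD}{K^2}+\frac{24CD^2}{K^3}\right)\le4\left(\frac6{200}+\frac{12}{200^2}+\frac{24}{200^3}\right)<\frac14.
\]
Apply the general Lov\'asz local lemma (see~\cite{AS}), giving each event a weight equal to twice its probability. It follows that with positive probability none of the events occurs.
\end{proof}

\begin{proposition}\label{pr:plane}
For primes $q\equiv3\pmod4$, we have $f_3(q^2,\{2,3,4\})\le q^3+O(q^{7/3})$.
\end{proposition}

\begin{proof}
Take the vertex set $\F_q^2$ with the usual dot product. As $-1$ is not a square in $\F_q$, we have $u\cdot u\ne0$ whenever $u\ne0$. For $z\in\F_q^2$ and $\rho\in\F_q\setminus\{0\}$, let $G_{z,\rho}$ be the graph in which distinct points $u,v$ are adjacent if
\[
(u-z)\cdot(v-z)=\rho.
\]
Let $\cH_{z,\rho}$ be the hypergraph of triangles of $G_{z,\rho}$. This is an affine part of the polarity construction of Lazebnik and Verstra\"ete~\cite{LV}.

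\begin{claim}\label{cl:girth}
Each $\cH_{z,\rho}$ has girth at least five.
\end{claim}

\begin{proof}
By translation we may assume $z=0$. A common neighbor $w$ of distinct points $u,v$ satisfies $u\cdot w=v\cdot w=\rho$. If $u,v$ are linearly independent, this system has one solution. If they are dependent, it has none: a solution would force $u\ne0$, and then $v=\lambda u$ with $\lambda\rho=\rho$, so $v=u$. Hence any two points have at most one common neighbor.

This excludes Berge cycles of lengths two and four. The core of a Berge triangle would be a triangle of the graph, and therefore a hyperedge. By linearity, all three hyperedges of the cycle would equal the core, a contradiction.
\end{proof}

Call a triple \emph{exceptional} if it is collinear or has a right angle. The latter means that its points can be labeled $u,v,w$ so that $(v-u)\cdot(w-u)=0$.

\begin{claim}\label{cl:cover}
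Every triple that is not exceptional belongs to some $\cH_{z,\rho}$.
\end{claim}

\begin{proof}
Let $\{u,v,w\}$ be such a triple. Since $v-w$ and $u-w$ are linearly independent, there is a point $z$, the orthocenter, with
\[
(u-z)\cdot(v-w)=0\qquad\text{and}\qquad(v-z)\cdot(u-w)=0.
\]
These equations say that the three pairwise products of $u-z$, $v-z$ and $w-z$ have a common value $\rho$. Suppose $\rho=0$. No nonzero vector is orthogonal to itself, so nonzero pairwise orthogonal vectors are linearly independent. Hence one of our three vectors is zero, say $z=u$. Then the triple has a right angle at $u$, a contradiction. Thus $\rho\ne0$ and $\{u,v,w\}\in\cH_{z,\rho}$.
\end{proof}

By Claims~\ref{cl:girth} and~\ref{cl:cover}, fewer than $q^3$ colors suffice for the triples that are not exceptional. Now fix distinct points $u,v$. If $\{u,v,w\}$ is exceptional, then $w$ lies on the line $uv$, on the perpendicular to this line at $u$ or at $v$, or on the circle $(u-w)\cdot(v-w)=0$. The circle has at most two points with any given first coordinate. So the exceptional triples form a hypergraph with codegrees at most $5q$ and degrees at most $5q^3$. Lemma~\ref{lm:sparse} colors it with $O(q^{7/3})$ further colors.
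\end{proof}

By the prime number theorem for arithmetic progressions, the least prime $q\equiv3\pmod4$ with $q^2\ge n$ satisfies $q^2\sim n$. Proposition~\ref{pr:plane}, Theorem~\ref{th:turan} and \eqref{eq:count} now give
\[
(1-o(1))n^{3/2}\le f_3(n,\{2,4\})\le f_3(n,\{2,3,4\})\le(1+o(1))n^{3/2}.
\]
This proves Theorem~\ref{th:girth}.

\section{Ramsey numbers of Berge triangles}\label{sc:triangle}

In the remaining proofs we divide the vertex set into many parts, and color recursively the hyperedges that meet few parts. The next lemma solves the resulting recurrences.

\begin{lemma}\label{lm:rec}
Let $f$ be a nonnegative nondecreasing function on the positive integers. Let $m>b\ge1$ be integers, and let $A,d,\alpha>0$ satisfy $\theta:=d(b/m)^\alpha<1$. If
\[
f(mt)\le(A+o(1))(mt)^\alpha+d\,f(bt)\qquad\text{as }t\to\infty,
\]
then $\limsup_{n\to\infty}f(n)/n^\alpha\le A/(1-\theta)$.
\end{lemma}

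\begin{proof}
Put $g(n)=f(n)/n^\alpha$ and $n'=b\lceil n/m\rceil$. For large $n$ we have $n'<n$ and
$g(n)\le A+o(1)+(\theta+o(1))g(n')$. Since $\theta<1$, induction shows that $g$ is bounded. Taking upper limits gives the result.
\end{proof}

We also need the covering theorem of Frankl and R\"odl~\cite{FR} and Pippenger, in the weighted form due to Kahn (see~\cite{Kahn}).

\begin{theorem}\label{th:nibble}
For every integer $u\ge2$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $E$ be a random $u$-element subset of a finite set $X$ such that, for all distinct $x,y\in X$,
\[
\Pr(x\in E)=u/|X|\qquad\text{and}\qquad\Pr(y\in E\mid x\in E)\le\delta.
\]
Then $X$ can be covered by at most $(1+\varepsilon)|X|/u$ possible values of $E$.
\end{theorem}

Our color classes come from Gy\H{o}ri's construction~\cite{Gyori}.

\begin{lemma}\label{lm:product}
Let $M$ and $M'$ be families of pairwise disjoint sets of size one or two, on disjoint ground sets. Then $M*M'=\{e\cup e':e\in M,\ e'\in M'\}$ has no Berge triangle.
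\end{lemma}

\begin{proof}
Two core vertices $x,y$ of a Berge triangle would lie in the same ground set, say that of $M$. They share a hyperedge, so $\{x,y\}\in M$. The third core vertex $z$ shares a hyperedge with $x$, so it lies in some $e'\in M'$. Now $\{x,y\}\cup e'$ is the only hyperedge containing $\{x,z\}$, and also the only one containing $\{y,z\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:four}}

We first cover the transversal $4$-sets. Each of them can be split into two pairs in three ways. We select one splitting by looking at the sum of the four vertices in a suitable group.

\begin{proposition}\label{pr:four}
Fix a multiple $m\ge8$ of four, and take $m$ parts of size $t$. As $t\to\infty$, the transversal $4$-sets can be covered by $(2/3+o(1))(mt)^2$ hypergraphs without Berge triangles.
\end{proposition}

\begin{proof}
Let $\Gamma=\Z_3^{\binom m4}\times\Z_N$. An element $s\in\Gamma$ has a coordinate $s_T\in\Z_3$ for each $4$-set $T\subseteq[m]$, and a last coordinate in $\Z_N$. Choose $N$ minimal with $|\Gamma|\ge t$. Then $N\to\infty$ and $|\Gamma|\sim t$, so we may enlarge the parts to $\{i\}\times\Gamma$ for $i\in[m]$. For a pair $e=\{i,j\}\subseteq[m]$ and $s\in\Gamma$, define the matching
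\[
M(e,s)=\bigl\{\{(i,x),(j,y)\}:x+y=s\bigr\}.
\]
For each $4$-set $T\subseteq[m]$, give its three splittings $\{e,e'\}$ into pairs distinct labels $\pi(e,e')\in\Z_3$. A \emph{block} is a hypergraph $M(e,s)*M(e',s')$, where $e$ and $e'$ are disjoint and
\[
(s+s')_{e\cup e'}=\pi(e,e').
\]
Every transversal $4$-set lies in exactly one block. Indeed, the sum of its four group elements determines the splitting, which then determines $s$ and $s'$. There are $\binom m4|\Gamma|^2$ blocks.

We now choose a random set $E$ of $u=(m/4)^2$ blocks. First choose uniformly two matchings $P,P'$ on $[m]$, with $m/4$ edges each, that together cover $[m]$. Then choose $(s(e))_{e\in P\cup P'}$ uniformly among the solutions in $\Gamma$ of
\begin{equation}\label{eq:system}
(s(e)+s(e'))_{e\cup e'}=\pi(e,e')\qquad(e\in P,\ e'\in P').
\end{equation}
Different equations concern different coordinates of $\Gamma$, so solutions exist. Let $E$ consist of the blocks $M(e,s(e))*M(e',s(e'))$ with $e\in P$ and $e'\in P'$. Their union has no Berge triangle, by Lemma~\ref{lm:product}.

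Fix $P,P'$, and let $e\in P$ and $e'\in P'$. Every equation in \eqref{eq:system} other than the one for $(e,e')$ involves an unknown other than $s(e)$ and $s(e')$, in a coordinate used by no other equation. Hence $(s(e),s(e'))$ is uniform among the solutions of its own equation. As $P,P'$ were chosen uniformly, all blocks are equally likely to belong to $E$.

Next, condition on $P,P'$ and on $E$ containing a given block, with pairs $e,e'$. Any other block that can belong to $E$ prescribes the value of $s(e'')$ for some $e''\notin\{e,e'\}$. The last coordinate of $s(e'')$ is still uniform in $\Z_N$. So this second block has conditional probability at most $1/N$.

By Theorem~\ref{th:nibble}, the blocks can be covered by at most
\[
(1+o(1))\frac{16}{m^2}\binom m4|\Gamma|^2\le\left(\frac23+o(1)\right)(mt)^2
\]
possible values of $E$.
\end{proof}

Write $f(n)=f_4(n,\{3\})$. To color the remaining $4$-sets, partition $K_m$ into $m-1$ perfect matchings. The edges of one matching give disjoint pairs of parts, which can share their colors. So the $4$-sets meeting at most two parts need at most $mf(2t)$ colors.

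It remains to treat the $4$-sets meeting exactly three parts. Split the pairs inside each part into $t$ matchings, and do the same for the pairs between any two parts. For each of our perfect matchings $F$ of $K_m$, label its edges by distinct binary strings of length $\lambda=\lceil\log_2m\rceil$. A position and a binary digit select a subset $F'\subseteq F$. For $a,a'\in[t]$, let $M$ be the union of the $a$th matchings inside the parts not covered by $F'$. Let $M'$ be the union of the $a'$th matchings along the edges of $F'$. We use $M*M'$ as a color class, which gives at most $2\lambda mt^2$ classes in total.

Consider a $4$-set with two vertices in part $i$ and one in each of parts $j$ and $l$. Take the matching $F$ containing $jl$. One of its subsets $F'$ contains $jl$ but not the edge covering $i$, so the $4$-set is covered. Altogether,
\[
f(mt)\le\left(\frac23+\frac{2\lambda}m+o(1)\right)(mt)^2+mf(2t).
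\]
Apply Lemma~\ref{lm:rec} with $\theta=4/m$, and let $m\to\infty$. We obtain $f(n)\le(2/3+o(1))n^2$. Theorem~\ref{th:turan} and \eqref{eq:count} give the matching lower bound, and Theorem~\ref{th:four} follows.

\subsection{Proof of Theorem~\ref{th:three}}

In this subsection $f(n)=f_3(n,\{3\})$. For a matching $M$ and a vertex set $B$ disjoint from it, we write $M*B$ for the hypergraph of Lemma~\ref{lm:product} in which $M'$ consists of the singletons of $B$.

Axenovich and Gy\'arf\'as~\cite{AG} halve the vertex set repeatedly and use hypergraphs $M*B$ at each level. We use the same subdivision, but each pair deals with all the levels above it at once. It then needs to appear in at most two matchings before the recursive step.

\begin{proposition}\label{pr:three}
We have $f(n)\le(\gamma+o(1))n$.
\end{proposition}

\begin{proof}
Fix $h\ge4$, and divide $n=2^ht$ vertices into parts of size $t$, indexed by the binary strings of length $h$. A \emph{$j$-cell} is the union of the parts with a given prefix of length $j$. We call the $2$-cells \emph{quarters} and the $3$-cells \emph{eighths}. The \emph{depth} of a pair is the largest $j\le h$ such that the pair lies in a $j$-cell. Each vertex is in $2^{-j-1}n$ pairs of depth $j$ when $j<h$, and in fewer than $2^{-h}n$ pairs of depth $h$.

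To each pair of depth $j\ge1$ we assign one or two sets whose union is the complement of its $j$-cell. Let $G_B$ be the graph of the pairs that receive the set $B$. By Vizing's theorem, $G_B$ splits into at most $\Delta(G_B)+1$ matchings $M$, and each gives a color class $M*B$.

These classes cover every triple that is not inside one part. Indeed, at the first level where the triple is separated, two of its vertices remain in a common cell and the third is outside it. The third vertex therefore lies in a set assigned to the other two.

We now describe the assignment. All random choices are uniform and independent. The number of possible sets $B$ depends only on $h$, so by Chernoff's inequality we may assume that all degrees are within $o(n)$ of their expectations. We use separate colors in the three cases below, and omit the $o(n)$ terms.

\begin{description}
\item[\normalfont\textit{Depth $1$.}] A pair receives the other $1$-cell. There are two graphs, each of maximum degree $n/4$. This takes $n/2$ colors.

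\item[\normalfont\textit{Depths $2$ and $3$.}] A pair first orders the three quarters not containing it at random, as $Q_1,Q_2,Q_3$. If it has depth $2$, it receives $Q_1\cup O$ and $Q_2\cup O'$, where $O,O'$ are the first and second eighths in $Q_3$. If it has depth $3$, it receives $Q_1\cup O$ and $Q_2\cup Q_3$, where $O$ is the other eighth in its own quarter.

There are $24$ sets $B=Q\cup O$ with $Q$ a quarter and $O$ an eighth outside $Q$. A vertex in one of the two quarters disjoint from $B$ lies only in pairs of depth $2$ in $G_B$, and has expected degree $\frac16\cdot\frac n8=\frac n{48}$. A vertex in the remaining eighth outside $B$ lies only in pairs of depth $3$ in $G_B$, and has expected degree $\frac13\cdot\frac n{16}=\frac n{48}$. The six unions of two quarters also give graphs of degree $n/48$. This takes $30n/48=5n/8$ colors.

\item[\normalfont\textit{Depth $j\ge4$.}] A pair splits the other $2^j-1$ cells of level $j$ at random into two groups, of $2^{j-1}$ and $2^{j-1}-1$ cells, and receives their unions. Let $b$ be either group size. A given union of $b$ cells that avoids the pair is received with probability $1/\binom{2^j-1}{b}$, and there are $\binom{2^j}{b}$ unions of $b$ cells in all. The product of these two numbers is $2^j/(2^j-b)$. So for $j<h$ the number of colors is
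\[
\frac n{2^{j+1}}\left(2+\frac{2^j}{2^{j-1}+1}\right)=\left(\frac1{2^j}+\frac1{2^j+2}\right)n,
\]
and for $j=h$ it is at most $4\cdot2^{-h}n$.
\end{description}

The triples inside the parts need $f(t)$ further colors. Since $\frac12+\frac58+\sum_{j\ge4}2^{-j}=\frac54$, we get
\[
f(2^ht)\le(\gamma+4\cdot2^{-h}+o(1))2^ht+f(t).
\]
Apply Lemma~\ref{lm:rec} with $\theta=2^{-h}$, and let $h\to\infty$.
\end{proof}

\begin{proposition}\label{pr:limit}
The sequence $f(n)/n$ converges.
\end{proposition}

\begin{proof}
Let $\cH$ be a triple system on $[m]$ without Berge triangles. Each hyperedge contains at most one pair of codegree at least two, because two such pairs would give a Berge triangle with this hyperedge as its core. Call this pair the \emph{spine} of the hyperedge. If there is no such pair, choose the spine arbitrarily among its three pairs.

For $s\in\Z_t$, define $\cH_s$ on $[m]\times\Z_t$ by taking all triples $\{(i,x),(j,y),(l,z)\}$ such that $\{i,j,l\}\in\cH$ has spine $ij$ and $x+y=s$. We claim that $\cH_s$ has no Berge triangle.

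Suppose it has one, with core $(i,x),(j,y),(l,z)$. Then $i,j,l$ are distinct. The projections of its three hyperedges to $\cH$ cannot all be distinct, so $\{i,j,l\}\in\cH$, say with spine $ij$. Every hyperedge of $\cH$ containing $ij$ has this spine, and hence $x+y=s$. The pairs $il$ and $jl$ have codegree one in $\cH$. Therefore the hyperedges of the cycle through $(i,x),(l,z)$ and through $(j,y),(l,z)$ both equal the core, a contradiction.

Applying this to the classes of an optimal coloring of $K_m^{(3)}$, we cover the transversal triples of $[m]\times\Z_t$ with $tf(m)$ colors. Next, label the parts by distinct binary strings of length $\lambda=\lceil\log_2m\rceil$. For a position and a digit, let $B$ be the union of the parts having that digit in that position. Split the pairs inside the other parts into $t$ matchings $M$. The resulting $2\lambda t$ hypergraphs $M*B$ cover all triples meeting exactly two parts. Thus
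\[
f(mt)\le(f(m)+2\lambda)t+f(t).
\]
Lemma~\ref{lm:rec} gives $\limsup f(n)/n\le(f(m)+2\lambda)/(m-1)$ for every $m\ge3$. Now let $m\to\infty$ along a sequence on which $f(m)/m$ tends to its lower limit.
\end{proof}

By Theorem~\ref{th:turan}, \eqref{eq:count} and Proposition~\ref{pr:three}, the limit of $f(n)/n$ lies between $4/3$ and $\gamma$. The constant $c$ is its reciprocal. Finally,
\[
\gamma<\frac54+\frac1{18}+\frac1{34}+\frac1{66}+\frac1{130}+\sum_{j\ge8}2^{-j}<1.3657,
\]
so $1/\gamma>0.732$. This proves Theorem~\ref{th:three}.

\section{Ramsey number for pentagons and proof of Theorem~\ref{th:pentagon}}\label{sc:pentagon}

For a finite set $S$, let $\cG(S)$ be the hypergraph on $\Z_3\times S^2$ with hyperedges
\[
\{(0,a,b),(1,b,c),(2,c,a)\}\qquad(a,b,c\in S).
\]
This is the construction of Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM}.

\begin{lemma}\label{lm:grid}
The hypergraph $\cG(S)$ is $\{2,5\}$-free.
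\end{lemma}

\begin{proof}
View the hyperedges as the points of $S^3$ and the vertices as its axis-parallel lines. Two lines share at most one point, so $\cG(S)$ is linear. A Berge cycle of length five would give a closed walk of five nonzero axis-parallel steps, with consecutive steps in different directions. Each direction is then used at most twice, so some direction is used exactly once. Such a walk cannot be closed.
\end{proof}

\begin{proposition}\label{pr:pentagon}
Fix $h\ge2$, let $m=3h^2$, and take $m$ parts of size $t$. As $t\to\infty$, the transversal triples can be covered by $(\sqrt3/2+o(1))(mt)^{3/2}$ hypergraphs that are $\{2,5\}$-free.
\end{proposition}

\begin{proof}
Let $\Gamma=\Z_2^{\binom m3}\times\Z_N$, with one binary coordinate for each triple $T\subseteq[m]$. Choose $N$ minimal with $|\Gamma|^2\ge t$. Then $N\to\infty$ and $|\Gamma|^2\sim t$, so we may enlarge the parts to $\{i\}\times\Gamma^2$. Give the two cyclic orders of each triple $T$ distinct labels $\pi\in\Z_2$.

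Let $(i,j,l)$ be a cyclic order of $T$, and let $s,s',s''\in\Gamma$ satisfy $(s+s'+s'')_T=\pi(i,j,l)$. The corresponding \emph{block} consists of the triples $\{(i,x_i,y_i),(j,x_j,y_j),(l,x_l,y_l)\}$ with
\[
y_i-x_j=s,\qquad y_j-x_l=s',\qquad y_l-x_i=s''.
\]
The left sides add up to $\sum_{p\in T}(y_p-x_p)$ for either cyclic order. This sum therefore determines the cyclic order, and every transversal triple lies in exactly one block. There are $\binom m3|\Gamma|^3$ blocks.

We choose a random set $E$ of $h^3$ blocks. Identify $[m]$ with the vertex set of $\cG([h])$ by a uniformly random bijection, and order each hyperedge cyclically by the first coordinates $0,1,2$. Choose $(\xi_i,\eta_i)\in\Gamma^2$, for $i\in[m]$, uniformly subject to
\begin{equation}\label{eq:offsets}
\sum_{p\in T}(\eta_p-\xi_p)_T=\pi(i,j,l)
\end{equation}
for every hyperedge $T$ of $\cG([h])$, where $(i,j,l)$ is its cyclic order. The equations concern different coordinates, so solutions exist. For each such $T$, put into $E$ the block with
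\[
s=\eta_i-\xi_j,\qquad s'=\eta_j-\xi_l,\qquad s''=\eta_l-\xi_i.
\]
If $i$ is identified with $(p,a,b)$, rename the vertex $(i,x,y)$ as $(p,(a,x-\xi_i),(b,y-\eta_i))$. The union of the blocks in $E$ then becomes $\cG([h]\times\Gamma)$, which is $\{2,5\}$-free by Lemma~\ref{lm:grid}.

Fix the bijection and a hyperedge $T$. Every other equation in \eqref{eq:offsets} involves an index outside $T$, in a coordinate used by no other equation. So the six elements $\xi_p,\eta_p$ with $p\in T$ are uniform subject to the equation for $T$. Hence $(s,s',s'')$ is uniform among its permitted values. Averaging over the bijection, we see that all blocks are equally likely to belong to $E$.

Now condition on the bijection and on $E$ containing a given block on $T$. Any other block that can belong to $E$ prescribes a difference $\eta_i-\xi_j$ with $i\notin T$. The last coordinate of this difference is still uniform in $\Z_N$. So the second block has conditional probability at most $1/N$. By Theorem~\ref{th:nibble}, the blocks can be covered by at most
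\[
(1+o(1))\binom m3\frac{|\Gamma|^3}{(m/3)^{3/2}}\le\left(\frac{\sqrt3}2+o(1)\right)(mt)^{3/2}
\]
possible values of $E$.
\end{proof}

Write $f(n)=f_3(n,\{2,5\})$. A triple that is not transversal meets at most two parts. Since $K_m$ is a union of $m$ matchings, these triples need at most $mf(2t)$ colors. Thus
\[
f(mt)\le\left(\frac{\sqrt3}2+o(1)\right)(mt)^{3/2}+mf(2t).
\]
Apply Lemma~\ref{lm:rec} with $\theta=\sqrt{8/m}$, and let $h\to\infty$. Together with Theorem~\ref{th:turan} and \eqref{eq:count}, this gives $f(n)\sim\frac{\sqrt3}2n^{3/2}$, which proves Theorem~\ref{th:pentagon}.

\end{document}
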